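# Unconditional expansions in exponentials: rigidity of $L^2$ and a sharp Fourier-dimension threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev and Tselishchev proved that $L^p(\Omega)$, $p\ne2$, has no unconditional Schauder frame of exponentials. We prove that $L^2(\Omega)$ is the only Banach function space on a measurable set $\Omega\subset\mathbb R^d$ in which every function is the sum of an unconditionally convergent series of exponentials. The coefficients and frequencies may depend arbitrarily on the function. For singular measures, frames can exist: the largest Fourier dimension of a measure $\mu$ for which $L^p(\mu)$ has an unconditional Schauder frame of exponentials is exactly $\min(d,2d/p)$, for $1<p<\infty$.

## 1. Introduction

Write $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. An *unconditional Schauder frame of exponentials* in a function space $X$ is a countable system $(e_\lambda,e_\lambda^*)$, with $e_\lambda^*\in X^*$, such that $f=\sum e_\lambda^*(f)e_\lambda$ unconditionally for every $f\in X$.

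### Known results

Let $\Omega\subset\mathbb R^d$ have finite positive measure.

- Nitzan, Olevskii and Ulanovskii [NOU] proved that $L^2(\Omega)$ has a frame of exponentials, and hence an unconditional Schauder frame of exponentials.
- Lev and Tselishchev [LT1] proved that $L^p(\Omega)$ has no unconditional Schauder frame of exponentials if $1<p<2$, or if $p>2$ and $\Omega$ has an interior point. They also constructed unconditional Schauder frames of unimodular functions for all $1<p<\infty$.
- In October 2026 they removed the interior point assumption [LT2]. To my knowledge this is the best previous result.
- Lai [L] proved that $L^2(w\,dx)$ can have a frame of exponentials only if $w$ is essentially bounded above and below on $\{w>0\}$. See also [DL].

For $p>2$, the proofs in [LT1] and [LT2] pass to the dual frame, so they use the linearity of the coefficients. The proof for $p<2$ does not really need linearity.

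### New results

A *Banach function space* over a measure $\mu$ is a Banach space $X$ of classes of complex measurable functions such that $|g|\le|f|$ and $f\in X$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$. We always assume $1\in X$, which just says that $X$ contains the exponentials. We do not assume separability, reflexivity, the Fatou property or rearrangement invariance.

Say that $X$ has **property (UR)** if every $f\in X$ is the sum of an unconditionally convergent series $\sum a_\lambda e_\lambda$. The countable set of frequencies and the coefficients may depend on $f$ in any way. Put
$$\|a\|_U=\sup_{|\theta_\lambda|\le1}\Big\|\sum\theta_\lambda a_\lambda e_\lambda\Big\|_X .$$
Let $K(X)$ be the infimum of those $K$ for which every $f$ has such an expansion with $\|a\|_U\le K\|f\|_X$.

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$ be any measurable set of positive measure, and let $X$ be a Banach function space over Lebesgue measure on $\Omega$. The following are equivalent:*

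1. *$X$ has an unconditional Schauder frame of exponentials;*
2. *$X$ has (UR);*
3. *$|\Omega|<\infty$ and $X=L^2(\Omega)$, with an equivalent norm.*

*In this case there is $m>0$ such that*
$$m\|f\|_X\le\|f\|_2\le K(X)\,m\|f\|_X\qquad(f\in X).\tag{1}$$
*If $\Omega$ is bounded, $K(X)$ is the least constant for which an inequality of this form holds.*

This extends [LT1, Theorem 1.2] and [LT2] in two ways. It allows arbitrary expansions in place of frames, and it covers all function spaces, including weighted, Orlicz, Lorentz and variable-exponent spaces. The statement about (UR) appears to be new already for $L^p(\Omega)$, $p>2$. By the open mapping theorem, when $X\neq L^2(\Omega)$ the functions that have an unconditional expansion form a meagre subset of $X$.

Theorem 1 settles the problem for all absolutely continuous measures. The next two theorems give a sharp restriction on general measures.

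**Theorem 2.** *Let $2<p<\infty$, $0<\alpha\le d$ and $s>\alpha/p$. Let $\mu$ be a finite positive measure on $\mathbb R^d$ such that*
$$|\hat\mu(\xi)|\le C(1+|\xi|)^{-s},\qquad \mu(B(x_0,\delta))\ge c\,\delta^\alpha\quad(0<\delta\le1)$$
*for some point $x_0$ and some $c>0$. Then $L^p(\mu)$ fails (UR).*

By the differentiation theorem for measures, every $\mu\neq0$ satisfies the second condition with $\alpha=d$.

**Theorem 3.** *For every $2\le p<\infty$ there is a compactly supported probability measure $\mu$ on $\mathbb R^d$ such that*
$$|\hat\mu(\xi)|\le C|\xi|^{-d/p}\log|\xi|\quad(|\xi|\ge2),\qquad \mu(B(x,\delta))\le C\delta^d\log\frac1\delta\quad(\delta\le\tfrac12),\tag{2}$$
*and such that $L^r(\mu)$ has an unconditional Schauder frame of exponentials with integer frequencies for every $1<r\le p$.*

By Theorem 2, this $L^r(\mu)$ fails even (UR) when $p<r<\infty$. Recall that $\dim_F\mu$ is the supremum of the $\beta\le d$ with $\hat\mu(\xi)=O(|\xi|^{-\beta/2})$. The two theorems give the following.

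**Corollary.** *For $1<p<\infty$, the maximum of $\dim_F\mu$ over probability measures $\mu$ on $\mathbb R^d$ for which $L^p(\mu)$ has an unconditional Schauder frame of exponentials is $\min(d,2d/p)$. The same holds for (UR).*

Finally, we determine what happens on the sphere.

**Theorem 4.** *Let $\sigma$ be surface measure on $S^{d-1}$, $d\ge2$, and let $1\le p<\infty$. Then $L^p(\sigma)$ has (UR) if and only if $p\le2$.*

The space $L^1(\sigma)$ has no unconditional Schauder frame of any kind [BC, §4.3]. So (UR) is in general strictly weaker than the existence of a frame.

**Sources of ideas.** The grouping of nearby frequencies in Lemma 6 comes from [LT1]. The perturbation of the Haar basis in §5.4 follows [LT1] and [FOSZ]. Lemma 7 is a form of the stationary phase principle familiar from chirp design and beam shaping. The measure in Theorem 3 is a Riesz-type product built from Bourgain's $\Lambda(p)$ sets [B]. Łaba and Wang [ŁW] used these sets to construct fractal measures in restriction theory.

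Throughout, $q$ is the exponent conjugate to $p$, and the $\varepsilon_k$ are independent random signs.

## 2. Duality

Let $X$ be a Banach function space over $\mu$. Its associate space $X'$ consists of the $g$ with
$$\|g\|_{X'}=\sup_{\|f\|_X\le1}\int|fg|\,d\mu<\infty .$$
This is the norm of the functional $\ell_g(f)=\int f\bar g\,d\mu$, and it depends only on $|g|$. Since $1\in X$, we have $X'\subset L^1(\mu)$.

For $\varphi:\mathbb R^d\to\mathbb C$ define
$$\rho(\varphi)=\sup\Big\{\sum|a_\lambda||\varphi(\lambda)|:\ a\text{ finitely supported},\ \|a\|_U\le1\Big\}.$$
The functional $\rho$ is subadditive and monotone in $|\varphi|$.

**Lemma 5.** *If $X$ has (UR), then $K(X)<\infty$ and*
$$\rho(\widehat{g\mu})\le\|g\|_{X'}\le K(X)\,\rho(\widehat{g\mu})\qquad(g\in X').\tag{3}$$
*Conversely, if $X=L^p(\mu)$ with $1\le p<\infty$, and $\|g\|_q\le C\rho(\widehat{g\mu})$ for all $g\in L^q(\mu)$, then $X$ has (UR).*

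*Proof.* Let $U$ be the space of countably supported families $(a_\lambda)_{\lambda\in\mathbb R^d}$ for which $\sum a_\lambda e_\lambda$ converges unconditionally. With the norm $\|\cdot\|_U$ it is a Banach space in which the finitely supported families are dense. The summation map $\Sigma:U\to X$ is a contraction. Repeated frequencies in an unconditionally convergent series can be merged, so (UR) means that $\Sigma$ is onto.

We have $|\ell_g(e_\lambda)|=|\widehat{g\mu}(\lambda)|$, and $\|a\|_U$ depends only on $|a|$. Hence $\|\Sigma^*\ell_g\|=\rho(\widehat{g\mu})$. The first assertion now follows from the open mapping theorem. The second follows because $X^*=L^q(\mu)$, and an operator whose adjoint is bounded below is onto. ∎

## 3. Proof of Theorem 1

In this section $\mu$ is Lebesgue measure on $\Omega$, and functions are extended by zero outside $\Omega$. By (3), under (UR) a norm depending only on $|g|$ is equivalent to a norm depending only on $|\hat g|$. We show that this forces both to be equivalent to the $L^2$ norm.

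We need the standard fact that there are bounded sets $E_1\subset E_2\subset\cdots$ with $1_{E_n}\in X'$ which exhaust $\Omega$ up to a null set. Here is a proof.

Let $E\subset\Omega$ be bounded with $|E|>0$, and put $\mathcal B=\{f\in L^2(E)\cap X:\|f\|_X\le1\}$. If $\mathcal B$ were dense in $L^2(E)$, there would be $f_n\to1_E$ in $L^2$ with $\|f_n\|_X\le2^{-n}$. This is impossible, since $\sum|f_n|$ converges in $X$ and is therefore finite a.e. By Hahn–Banach, some nonzero $g\in L^2(E)$ has $\ell_g$ bounded on $\mathcal B$. By truncation and monotone convergence, $g\in X'$. So $E$ has a subset of positive measure whose indicator lies in $X'$, and the usual exhaustion argument gives the sets $E_n$.

**Lemma 6.** *Let $f_T,g_T$ ($T\ge1$) be unit vectors in $L^2(\mathbb R^d)$, all supported in one bounded set. Put $H_T=|\hat f_T|-|\hat g_T|$. If $\|H_T\|_2\to0$ as $T\to\infty$, then $\rho(H_T)\to0$.*

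*Proof.* Fix a bounded set $E$ of positive measure with $1_E\in X'$. Choose $\delta>0$ such that $|e_\lambda-1|\le\frac12$ on $E$ whenever $|\lambda|_\infty\le\delta$. Partition $\mathbb R^d$ into cubes $Q_k$ of side $\delta$.

For finitely supported $a$, put
$$b_k=\sum_{\lambda\in Q_k}|a_\lambda|,\qquad P_k=\sum_{\lambda\in Q_k}|a_\lambda|e_\lambda .$$
Then $|P_k|\ge b_k/2$ on $E$. Khintchine's inequality gives
$$\tfrac12|E|\Big(\sum b_k^2\Big)^{1/2}\le\int_E\Big(\sum|P_k|^2\Big)^{1/2}\le C\,\mathbb E\int_E\Big|\sum\varepsilon_kP_k\Big|\le C\|1_E\|_{X'}\|a\|_U .$$
By Cauchy–Schwarz, for every $\varphi$,
$$\rho(\varphi)\le C\Big(\sum_k\sup_{Q_k}|\varphi|^2\Big)^{1/2}.\tag{4}$$

Take $\chi\in C_c^\infty$ equal to $1$ on the common support. For $f=f_T$ or $g_T$ we have $\nabla\hat f=\hat f*\nabla\hat\chi$, so
$$|\nabla\hat f(\xi)|^2\le\|\nabla\hat\chi\|_1\int|\hat f(y)|^2\,|\nabla\hat\chi(\xi-y)|\,dy .$$
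Since $\nabla\hat\chi$ decays rapidly, $\sum_k\sup_{Q_k}|\nabla\hat f|^2\le C$. Thus the Lipschitz constants $L_k$ of $H_T$ on the cubes $Q_k$ satisfy $\sum L_k^2\le C$, uniformly in $T$.

Let $0<\eta<\delta$. Each point of $Q_k$ lies in a subcube of side $\eta$. Averaging over that subcube gives
$$\sup_{Q_k}|H_T|\le\eta^{-d/2}\|H_T\|_{L^2(Q_k)}+\sqrt d\,\eta L_k .$$
By (4), $\rho(H_T)\le C\eta^{-d/2}\|H_T\|_2+C\eta$. Let $T\to\infty$ and then $\eta\to0$. ∎

**Lemma 7.** *Let $\beta_T=T^{-d/2}1_{[0,T]^d}$. For every unit vector $g\in L^2(\mathbb R^d)$ there are unimodular functions $u_T$ such that*
$$\big\|\,|\widehat{gu_T}|-\beta_T\big\|_2\to0\qquad(T\to\infty).$$

*Proof.* Let $A$ be a positive diagonal matrix, let $h\in L^1\cap L^2$, and put $h_T(x)=h(x)e^{\pi iT\langle Ax,x\rangle}$. Completing the square gives
$$|\hat h_T(TAy)|=\Big|\int h(x)e^{\pi iT\langle A(x-y),x-y\rangle}dx\Big|=\det(TA)^{-1/2}|W_Th(y)|,$$
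where $W_T$ is the Fourier multiplier with symbol $e^{-\pi i\langle(TA)^{-1}\xi,\xi\rangle}$. By Plancherel's theorem and dominated convergence, $W_Th\to h$ in $L^2$. Hence
$$\Big\|\,|\hat h_T|-\det(TA)^{-1/2}\big|h\big((TA)^{-1}\,\cdot\,\big)\big|\,\Big\|_2\to0.\tag{5}$$

The quantity $\inf_{|u|=1}\|\,|\widehat{gu}|-\beta_T\|_2$ depends only on $|g|$ and is a $1$-Lipschitz function of $g\in L^2$. So it suffices to treat
$$g=\sum_{j=1}^Nc_j|I_j|^{-1/2}1_{I_j},\qquad c_j>0,\quad\sum c_j^2=1,$$
where the $I_j$ are disjoint axis-parallel boxes.

Cut $[0,1]^d$ into axis-parallel boxes $R_j$ with $|R_j|=c_j^2$. Write $R_j=A_jI_j+b_j$ with $A_j$ positive diagonal, and set
$$u_T(x)=\exp\big(\pi iT\langle A_jx,x\rangle+2\pi iT\langle b_j,x\rangle\big)\qquad(x\in I_j),$$
and $u_T=1$ elsewhere. By (5), the Fourier transform of $gu_T1_{I_j}$ is within $o(1)$ in $L^2$ of a function whose modulus is
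$$c_j\big(|I_j|\det(TA_j)\big)^{-1/2}1_{TR_j}=T^{-d/2}1_{TR_j}.$$
These $N$ functions have essentially disjoint supports, so their sum has modulus $\beta_T$. ∎

*Proof of Theorem 1.* Statement 1 trivially implies statement 2, and statement 3 implies statement 1 by [NOU]. Assume (UR), and put $K=K(X)$.

Let $\mathcal G$ be the space of functions in $X'\cap L^2(\Omega)$ with bounded support. It contains every bounded function supported in some $E_n$, so it is dense in $L^2(\Omega)$.

Take $g,h\in\mathcal G$ with $\|g\|_2=\|h\|_2=1$. Lemma 7 gives unimodular $u_T,v_T$ such that $H_T=|\widehat{gu_T}|-|\widehat{hv_T}|$ tends to $0$ in $L^2$. By (3) and Lemma 6,
$$\|g\|_{X'}=\|gu_T\|_{X'}\le K\rho(\widehat{gu_T})\le K\rho(\widehat{hv_T})+K\rho(H_T)\le K\|h\|_{X'}+o(1).$$
Let $m$ be the infimum of $\|h\|_{X'}$ over all such $h$. It follows that $0<m<\infty$ and
$$m\|g\|_2\le\|g\|_{X'}\le Km\|g\|_2\qquad(g\in\mathcal G).\tag{6}$$

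Given $f\in X$, apply the upper bound to $g=f1_{E_n\cap\{|f|\le n\}}$:
$$\|g\|_2^2=\int f\bar g\le Km\|f\|_X\|g\|_2 .$$
Letting $n\to\infty$ gives $\|f\|_2\le Km\|f\|_X$. Thus the inclusion $J:X\to L^2(\Omega)$ is bounded. In particular $1\in L^2(\Omega)$, so $|\Omega|<\infty$.

The lower bound in (6) says that $J^*$ is bounded below by $m$ on a dense subspace, and hence everywhere. So $J$ is onto and $\|J^{-1}\|\le1/m$. This proves statement 3 and inequality (1).

Finally, suppose that $\Omega$ is bounded and that $m\|f\|_X\le\|f\|_2\le Dm\|f\|_X$ for some $m,D>0$. Extend $f$ by zero to a cube containing $\Omega$, and expand it in its Fourier series on that cube. By Parseval's identity, $\|a\|_U\le\|f\|_2/m\le D\|f\|_X$. Hence $K(X)\le D$. ∎

## 4. Proof of Theorem 2

Since $\alpha/p<d/2$, we may decrease $s$ and assume $\alpha/p<s<d/2$. Fix $t\in(\alpha/p,s)$, and let $X=L^p(\mu)$.

Let $a$ be finitely supported and let $R\ge1$. The function $\sum_{|\lambda|\le R}|a_\lambda|e_\lambda(x-x_0)$ has norm at most $\|a\|_U$. On $B(x_0,1/(6R))$ its real part is at least $\frac12\sum_{|\lambda|\le R}|a_\lambda|$. Therefore
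$$\sum_{|\lambda|\le R}|a_\lambda|\le CR^{\alpha/p}\|a\|_U .$$
Summing over dyadic shells gives
$$\rho\big((N+|\cdot|)^{-t}\big)\le CN^{\alpha/p-t}\qquad(N\ge1).\tag{7}$$

Choose $0\le\chi\in C_c^\infty$ with $\nu=\chi\mu\ne0$. Both $\hat\nu$ and $\nabla\hat\nu$ are convolutions of $\hat\mu$ with Schwartz functions, so both are $O((1+|\xi|)^{-s})$. Put
$$g_N=\chi N^{-d/2}\sum_{n\in\{1,\dots,N\}^d}\varepsilon_ne_n,\qquad \Phi_N(\xi)=\widehat{g_N\mu}(\xi)=N^{-d/2}\sum_n\varepsilon_n\hat\nu(\xi-n).$$
We have
$$N^{-d}\sum_{n\in\{1,\dots,N\}^d}(1+|\xi-n|)^{-2s}\le C(N+|\xi|)^{-2s}.$$
For $|\xi|\le2\sqrt dN$ this follows from $2s<d$. For larger $|\xi|$ it follows from $|\xi-n|\ge|\xi|/2$.

Fix $k>d$ with $(s-t)k>d$. Khintchine's inequality gives
$$\mathbb E\big(|\Phi_N(\xi)|^k+|\nabla\Phi_N(\xi)|^k\big)\le C(N+|\xi|)^{-sk}.$$
Now use the Sobolev embedding $W^{1,k}\subset L^\infty$ on unit cubes, on each of which $N+|\xi|$ varies by a bounded factor. We obtain
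$$\mathbb E\sup_\xi\,(N+|\xi|)^{tk}|\Phi_N(\xi)|^k\le C\int(N+|\xi|)^{(t-s)k}d\xi\le C .$$
Together with (7), this gives $\mathbb E\rho(\Phi_N)\le CN^{\alpha/p-t}\to0$.

On the other hand, the inequalities of Hölder and Khintchine give
$$\mathbb E\|g_N\|_{L^q(\mu)}\ge c\,\mathbb E\|g_N\|_{L^1(\mu)}\ge c'\nu(\mathbb R^d)>0 .$$
So (3) cannot hold, and (UR) fails. ∎

## 5. Proof of Theorem 3

Fix $p\ge2$. We first work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Unmarked integrals are with respect to Lebesgue measure. The degree of a trigonometric polynomial is the largest $|n|_\infty$ in its spectrum. Let $F_N$ be the Fejér kernel, so that $\hat F_N(n)=\prod_i(1-|n_i|/N)_+$.

### 5.1. A building block

We use Bourgain's theorem [B]. For $p>2$, any $N$ orthogonal functions $\varphi_i$ on a probability space with $|\varphi_i|\le1$ contain a subfamily of size at least $c_pN^{2/p}$ on which $\|\sum a_i\varphi_i\|_p\le C_p(\sum|a_i|^2)^{1/2}$. For $p=2$ this is trivial.

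**Lemma 8.** *For every integer $R\ge2$ there are a set $S\subset\{1,\dots,R\}^d$, coefficients $(a_n)_{n\in S}$, and a real trigonometric polynomial $\psi$ of degree at most $2R$ with the following properties, where $C=C(p,d)$.*

*(i) $\|\sum_{n\in S}\theta_na_ne_n\|_{L^p(\mathbb T^d)}\le C$ whenever $|\theta_n|\le1$.*

*(ii) $|\psi|\le1$, $\int\psi=0$, and $\sup_k|\hat\psi(k)|\le CR^{-d/p}\sqrt{\log R}$.*

*(iii) The numbers $c_n=a_n\int e_n\psi$ are nonnegative and sum to $1$.*

*Proof.* Apply Bourgain's theorem to the $e_n$ with $n\in\{1,\dots,R\}^d$. This gives a set $S$ with $|S|\ge cR^{2d/p}$. With independent standard real Gaussians $\gamma_n,\gamma_n'$, put
$$G(x)=|S|^{-1/2}\sum_{n\in S}\big(\gamma_n\cos2\pi\langle n,x\rangle+\gamma_n'\sin2\pi\langle n,x\rangle\big),\qquad\phi=\sin G .$$
Let $Y=\sum_{n\in S\cup(-S)}|\hat\phi(n)|^2$, so that $0\le Y\le1$. Each $G(x)$ is a standard Gaussian. Hence
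$$e^{-1/2}=\mathbb E\int G\sin G\le\mathbb E\big(\|G\|_2Y^{1/2}\big)\le(\mathbb EY)^{1/2}.$$
It follows that $\mathbb P(Y>\frac16)\ge\frac1e-\frac16>\frac16$.

Each $\hat\phi(k)$ has mean zero, by symmetry. It is an $|S|^{-1/2}$-Lipschitz function of the Gaussian vector, because $|\widehat{\sin G}(k)-\widehat{\sin\tilde G}(k)|\le\|G-\tilde G\|_2$. Gaussian concentration, applied to the real and imaginary parts, gives
$$\mathbb P\big(|\hat\phi(k)|>2u|S|^{-1/2}\big)\le4e^{-u^2/2}.$$
Take $u=C\sqrt{\log R}$ and use a union bound. We find a realization with $Y>\frac16$ and with $|\hat\phi(k)|\le C|S|^{-1/2}\sqrt{\log R}$ for all $|k|_\infty\le2R$.

Put $\psi=\frac12(F_{2R}*\phi-\hat\phi(0))$. Then (ii) holds. Since $\hat F_{2R}\ge2^{-d}$ on $S$ and $\phi$ is real,
$$Z:=\sum_{n\in S}|\hat\psi(n)|^2\ge c(d)>0 .$$
Set $a_n=\hat\psi(n)/Z$. Then $c_n=|\hat\psi(n)|^2/Z$, which gives (iii). Also $\sum|a_n|^2=1/Z\le C$, which gives (i) by the choice of $S$. ∎

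### 5.2. The measure on the torus

Let $\mathcal H$ be a countable set of real trigonometric polynomials that is a dense subset of $\{h\in C(\mathbb T^d;\mathbb R):|h|\le\frac12\}$. Let $h_1,h_2,\dots$ list each element of $\mathcal H$ infinitely often.

We choose integers $M_1,R_1,M_2,R_2,\dots$ in this order. Write $S_l,a_{l,n},c_{l,n},\psi_l$ for the objects of Lemma 8 with $R=R_l$. Define
$$w_0=1,\qquad w_l(x)=w_{l-1}(x)\big(1+h_l(x)\psi_l(M_lx)\big),$$
$$\mathcal Q_l=\Big\{\sum_{n\in S_l}\theta_na_{l,n}e_{M_ln}:|\theta_n|\le1\Big\}.$$
The requirements are:

- **(a)** $M_l>4(\deg w_{l-1}+\deg h_l)$ and $M_l\ge2^{2^l}$, and also $M_l>4M_{l-1}R_{l-1}$ if $l>1$.
- **(b)** $\int|Q|^pw_l\le\int|Q|^pw_{l-1}+2^{-l}$ for all $Q\in\mathcal Q_1\cup\dots\cup\mathcal Q_{l-1}$.
- **(c)** $\log R_l\ge M_l^{2d/p}$.

Condition (b) holds for all large $M_l$, whatever the later choice of $R_l$. Indeed, the functions $|Q|^pw_{l-1}h_l$ in question are equicontinuous, while $\psi_l(M_lx)$ is bounded by $1$ and has mean zero on each cube of the grid of side $1/M_l$.

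By (a), every frequency of $w_l-w_{l-1}$ has a unique form $M_lj+k$ with $1\le|j|_\infty\le2R_l$ and $|k|_\infty<M_l/4$. Its coefficient is $\hat\psi_l(j)\,\widehat{w_{l-1}h_l}(k)$. These frequencies lie in the shells
$$\Gamma_l=\{n:\tfrac34M_l<|n|_\infty\le3M_lR_l\},$$
which are pairwise disjoint and omit $0$. So the $w_l$ are probability densities. They converge weak* to a probability measure $\nu$ with
$$\hat\nu(n)=\hat w_l(n)\qquad(|n|_\infty\le\tfrac34M_{l+1},\ l\ge0).\tag{8}$$

*Fourier decay.* Outside $\{0\}\cup\bigcup_l\Gamma_l$ we have $\hat\nu=0$. For $n\in\Gamma_l$, Lemma 8(ii) and (c) give
$$|\hat\nu(n)|\le CR_l^{-d/p}\sqrt{\log R_l}\le C(M_lR_l)^{-d/p}\log(M_lR_l)\le C|n|^{-d/p}\log|n|.\tag{9}$$

*Mass of balls.* Given $N\ge1$, let $l\ge0$ be least with $N\le M_{l+1}/2$. By (8) and (a),
$$F_N*\nu=F_N*w_l\le2^l\le\log_2(2N).$$
Since $F_N\ge cN^d$ on $B(0,1/(2N))$, this gives
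$$\nu(B(x,\delta))\le C\delta^d\log(1/\delta)\qquad(\delta\le\tfrac12).\tag{10}$$

*An $L^p(\nu)$ bound.* If $Q\in\mathcal Q_l$, the spectrum of $|Q|^p$ lies in $M_l\mathbb Z^d$. Since $\deg w_{l-1}<M_l$, Lemma 8(i) gives
$$\int|Q|^pw_l\le\tfrac32\int|Q|^pw_{l-1}=\tfrac32\int|Q|^p\le C .$$
By (b), $\int|Q|^pd\nu\le C+1$. Therefore the compact sets
$$\mathcal D_l=\Big\{\sum_{n\in S_l}\theta_n\big(a_{l,n}e_{M_ln}-c_{l,n}h_l\big):|\theta_n|\le1\Big\}\subset L^p(\nu)$$
are bounded uniformly in $l$.

*Orthogonality.* Let $n\in S_l$ and $|k|_\infty<M_l/4$. Using (8), then (a), then (8) again, we get
$$\int e_{M_ln}e_k\,d\nu=\int e_{M_ln}e_kw_l=\Big(\int e_n\psi_l\Big)\int e_kh_lw_{l-1}=\Big(\int e_n\psi_l\Big)\int e_kh_l\,d\nu .$$
Thus $\int De_k\,d\nu=0$ for all $D\in\mathcal D_l$ and $|k|_\infty<M_l/4$. Trigonometric polynomials are dense in $L^q(\nu)$, and the sets $\mathcal D_l$ are uniformly bounded. Consequently
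$$\sup_{g\in\mathcal K}\ \sup_{D\in\mathcal D_l}\Big|\int Dg\,d\nu\Big|\to0\quad(l\to\infty)\quad\text{for every compact }\mathcal K\subset L^q(\nu).\tag{11}$$

### 5.3. Averaging over scales

**Lemma 9.** *Let $h\in\mathcal H$, $\eta>0$ and $N\ge1$. There are a finite set $\Lambda\subset\mathbb Z^d\setminus[-N,N]^d$, complex numbers $b_n$, and numbers $t_n\ge0$ with $\sum_{n\in\Lambda}t_n=1$, such that*
$$\sup_{|\theta_n|\le1}\Big\|\sum_{n\in\Lambda}\theta_n(b_ne_n-t_nh)\Big\|_{L^p(\nu)}<\eta.\tag{12}$$

*Proof.* We use the Banach–Saks argument. Since $p\ge2$, Taylor's formula gives
$$|z+y|^p\le|z|^p+p\operatorname{Re}\big(|z|^{p-2}\bar zy\big)+C\big(|z|^{p-2}|y|^2+|y|^p\big)\qquad(z,y\in\mathbb C).$$
We choose $l_1<l_2<\cdots$ with $h_{l_i}=h$ and $M_{l_1}>N$. Suppose that $l_1,\dots,l_i$ have been chosen. Put
$$\mathcal F_i=\mathcal D_{l_1}+\dots+\mathcal D_{l_i},\qquad A_i=\sup_{f\in\mathcal F_i}\|f\|_{L^p(\nu)}^p .$$
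The set $\{|f|^{p-2}\bar f:f\in\mathcal F_i\}$ is compact in $L^q(\nu)$. By (11), we can choose $l_{i+1}$ so that
$$\Big|\int|f|^{p-2}\bar fD\,d\nu\Big|\le1\qquad(f\in\mathcal F_i,\ D\in\mathcal D_{l_{i+1}}).$$
Integrating the Taylor inequality and using Hölder's inequality gives
$$A_{i+1}\le A_i+C\big(1+A_i^{1-2/p}\big).$$
The $A_i$ are nondecreasing, because $0\in\mathcal D_l$. Hence $A_L\le CL(1+A_L^{1-2/p})$, and so $A_L^{1/p}\le C\sqrt L$.

Let $\Lambda$ be the union of the disjoint sets $M_{l_i}S_{l_i}$, $1\le i\le L$. At the frequency $M_{l_i}n$, put $b=a_{l_i,n}/L$ and $t=c_{l_i,n}/L$. The left side of (12) is then $A_L^{1/p}/L\le CL^{-1/2}$. Take $L$ large. ∎

### 5.4. The frame

Identify $\mathbb T^d$ with $[0,1)^d$. By (10), $\nu$ gives no mass to the faces of this cube. Choose $0\le\chi\in C_c^\infty((0,1)^d)$ with $\int\chi\,d\nu=1$, and let $\mu=\chi\nu$, viewed as a measure on $\mathbb R^d$. Then
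$$\hat\mu(\xi)=\sum_{n\in\mathbb Z^d}\hat\nu(n)\hat\chi(\xi-n),$$
so (9) and (10) imply (2).

Let $1<r\le p$. Since $\|\cdot\|_{L^r(\mu)}\le C\|\cdot\|_{L^p(\nu)}$, Lemma 9 holds with the $L^r(\mu)$ norm. Consider the set of $h\in L^r(\mu)$ for which this conclusion holds for all $\eta$ and $N$. It is invariant under scalar multiplication, and it is closed because $\sum t_n=1$. Since it contains $\mathcal H$, it contains every real-valued function in $L^r(\mu)$.

The measure $\mu$ is nonatomic. Transporting the Haar basis by a measure isomorphism gives a real-valued unconditional basis $(u_k)_{k\ge1}$ of $L^r(\mu)$, with coefficient functionals $u_k^*$. Apply Lemma 9 successively to $h=u_k$ with $\eta=2^{-k-1}/\|u_k^*\|$, choosing the sets $\Lambda_k$ pairwise disjoint. For $f\in L^r(\mu)$ define
$$Tf=\sum_k\sum_{n\in\Lambda_k}b_nu_k^*(f)e_n=\sum_k\sum_{n\in\Lambda_k}t_nu_k^*(f)u_k+\sum_k\sum_{n\in\Lambda_k}u_k^*(f)(b_ne_n-t_nu_k).$$

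A finite subsum of the first series on the right, over terms with $k\ge k_0$, has the form $\sum_{k\ge k_0}\tau_ku_k^*(f)u_k$ with $0\le\tau_k\le1$. So this series converges unconditionally, and its sum is $f$. Any such subsum of the second series has norm at most $2^{-k_0}\|f\|$.

Hence the series defining $Tf$ converges unconditionally, and $\|T-I\|\le\frac12$. For $n\in\Lambda_k$ put $e_n^*=b_n\,u_k^*\circ T^{-1}$. Then
$$f=T(T^{-1}f)=\sum_{n\in\bigcup_k\Lambda_k}e_n^*(f)e_n$$
unconditionally, for every $f\in L^r(\mu)$. ∎

## 6. Proof of Theorem 4

For $p>2$, apply Theorem 2 with $\alpha=d-1$ and the classical decay exponent $s=(d-1)/2$.

Let $1\le p\le2$, so that $2\le q\le\infty$. We use two results of Agmon and Hörmander ([AH]; see also [H, §7.1]). For $u\in L^2(\sigma)$ and $\phi\in C_c(\mathbb R^d)$,
$$\sup_{R\ge1}\frac1R\int_{|\xi|\le R}|\widehat{u\sigma}(\xi)|^2d\xi\le C\|u\|_2^2,\tag{13}$$
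$$\lim_{R\to\infty}\frac1R\int|\widehat{u\sigma}(\xi)|^2\phi(\xi/R)\,d\xi=\int|u(x)|^2\Big(\int_{\mathbb R}\phi(tx)\,dt\Big)d\sigma(x).\tag{14}$$

Fix $g\in L^q(\sigma)$ with $\|g\|_q=1$. By Lemma 5, it suffices to bound $\rho(\widehat{g\sigma})$ below by a positive constant independent of $g$.

Let $\kappa$ be the exponent conjugate to $q/2$. Choose a continuous $v_0\ge0$ on the sphere with $\|v_0\|_\kappa\le1$ and $\int|g|^2v_0\,d\sigma\ge\frac12$. If $q=2$, take $v_0=1$; otherwise use duality and density. Put $v(x)=v_0(x)+v_0(-x)$, and let $V$ be multiplication by $v$ on $L^2(\sigma)$.

Let $\phi(\xi)=v_0(\xi/|\xi|)\,\omega(|\xi|)$, where $\omega\ge0$ is continuous, is supported in $[\frac12,1]$, and has integral $1$. Define operators on $L^2(\sigma)$ by
$$T_nu=\frac1n\int\phi(\xi/n)\,\widehat{u\sigma}(\xi)\,e_\xi\,d\xi .$$
Each $T_n$ is the integral of a norm-continuous, compactly supported family of positive operators of rank at most one. In particular it is compact. By (13) the $T_n$ are uniformly bounded. By (14) and polarization, $T_n\to V$ in the weak operator topology.

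Let $\Pi_n$ be finite-rank orthogonal projections increasing to $I$, and put $V_n=V^{1/2}\Pi_nV^{1/2}\le V$. Then $T_n-V_n$ is a bounded sequence of compact operators that tends to $0$ in the weak operator topology. It therefore tends to $0$ weakly in the Banach space of compact operators, whose dual is the trace class.

Choose $n_0$ such that $\langle T_ng,g\rangle>\frac13$ for $n\ge n_0$. By Mazur's theorem, some convex combination of the $T_n-V_n$ with $n\ge n_0$ has norm less than $1$. The corresponding convex combination $T$ of the $T_n$ satisfies
$$T\le V+I,\qquad\langle Tg,g\rangle>\tfrac13 .$$

Approximate the integral defining $T$ in operator norm by a Riemann sum. This gives finitely many weights $\tau_\lambda\ge0$ such that $\sum\tau_\lambda|\widehat{g\sigma}(\lambda)|^2\ge\frac13$ and
$$\sum\tau_\lambda|\widehat{u\sigma}(\lambda)|^2\le\int|u|^2(v+2)\,d\sigma\le A\|u\|_q^2\qquad(u\in L^q(\sigma)).$$
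Here $A=2+2\|1\|_\kappa$ does not depend on $g$.

Put $a_\lambda=\tau_\lambda|\widehat{g\sigma}(\lambda)|$. By duality and Cauchy–Schwarz,
$$\|a\|_U=\sup_{\|u\|_q\le1}\sum\tau_\lambda|\widehat{g\sigma}(\lambda)|\,|\widehat{u\sigma}(\lambda)|\le A .$$
Since $\sum a_\lambda|\widehat{g\sigma}(\lambda)|\ge\frac13$, we conclude that $\rho(\widehat{g\sigma})\ge1/(3A)$. ∎
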